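\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\Spc}{\mathcal S}
\newcommand{\Ch}{\widehat{\C}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\Lh}{\widehat{\sL}}
\newcommand{\Rh}{\widehat{\sR}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
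\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}

\title{Strict models of type theory from weak factorization systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
North characterized the weak factorization systems that model $\Sigma$- and $\Id$-types when the eliminator is not required to commute with substitution. We characterize those that carry a \emph{strict} model, in which all structure commutes with substitution and the computation rules are judgmental. No exponentials are assumed. They are the systems generated by a Moore relation system with a \emph{strength}, or equivalently the full restrictions of type-theoretic systems on locally cartesian closed categories. The extra condition is needed: we construct a type-theoretic weak factorization system in which every interpretation of a strict model sends every type to a subterminal object. In the opposite direction, every type-theoretic weak factorization system admits a faithful weak equivalence into a strict model.
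\end{abstract}

\tableofcontents

\section{Introduction}

A weak factorization system $(\sL,\sR)$ on a finitely complete category $\C$ is called \emph{type-theoretic} if every object is fibrant and pullback along a map of $\sR$ preserves $\sL$. The main theorem of North's paper \cite{Nor19} identifies these systems with the ones that have an $\Id$-presentation, with the ones generated by a Moore relation system, and with the ones for which $(\C,\sR)$ is a display map category modeling $\Sigma$- and $\Id$-types.

In the last condition, the eliminator of an $\Id$-type is a diagonal filler that is only required to exist. In the syntax, the eliminator commutes with substitution. We call a model with this property \emph{strict} (Definition~\ref{def:strict}). Our first theorem carries North's characterization over to strict models.

\begin{thmA}
Let $(\sL,\sR)$ be a weak factorization system on a finitely complete category $\C$. These five conditions are equivalent:
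\begin{enumerate}
\item it has an $\Id$-presentation with a strength;
\item all objects are fibrant and it is uniform;
\item some Moore relation system with a strength generates it;
\item $\sR$ is the class of display maps of a strict model of unit, $\Sigma$- and $\Id$-types on $\C$;
\item it is the restriction of a type-theoretic weak factorization system on a locally cartesian closed category along a full embedding that preserves finite limits.
\end{enumerate}
\end{thmA}

\noindent A \emph{strength} lets a term act on paths in one variable, naturally in the remaining variables. \emph{Uniformity} asks that the base changes of a section in $\sL$ of a map in $\sR$ have natural fillers against $\sR$. It implies that $\sL$ is stable under pullback along $\sR$.

One would like every type-theoretic system to satisfy these conditions, or at least to receive a weak equivalence from a strict model. Our second theorem shows that both statements are false, and that a weak equivalence in the other direction always exists. Here an \emph{exact} functor is one that preserves both classes of maps, the terminal object, and pullbacks of right maps.

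\begin{thmB}\mbox{}
\begin{enumerate}
\item Some functorial type-theoretic weak factorization system on a locally finitely presentable category fails the conditions of Theorem A.
\item There is a type-theoretic weak factorization system on a finitely complete category $\K$ such that every exact functor from a strict model to $\K$ takes only subterminal values. No such functor is essentially surjective, even up to homotopy.
\item Every type-theoretic weak factorization system, and more generally every tribe, admits a faithful exact functor to a strict model that induces an equivalence of homotopy categories.
\end{enumerate}
\end{thmB}

Several sufficient conditions for strictness are known. Van den Berg and Garner \cite{BG12} assume a path object category, and Gambino and Larrea \cite{GL23} assume a suitable algebraic weak factorization system. Lumsdaine and Warren \cite{LW15} assume certain exponentials, and Bocquet \cite{Boc22} weakens this to a familial representability condition. Theorem A gives a necessary and sufficient condition. Bocquet also proves, with no such hypothesis, that a weakly stable model receives a trivial fibration from a strictly stable one if the computation rules are only propositional. Theorem B(2) rules out the corresponding statement for judgmental computation rules. By Kapulkin and Szumi{\l}o \cite{KS19} together with Nguyen and Uemura \cite{NU22}, every tribe is joined to a strict model by a zigzag of weak equivalences, and Cherradi \cite[\S6]{Che26} represents the Yoneda embedding of a tribe by a span. Theorem B(3) replaces the zigzag by one faithful functor, and B(2) shows that its direction cannot be reversed.

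Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:psh}, we build a type-theoretic weak factorization system on the presheaves on $\C$ and use it to analyze uniformity. In Section~\ref{sec:strict}, we show that uniform systems are the ones that carry strict models. Section~\ref{sec:counter} gives the two counterexamples, and Section~\ref{sec:rigid} constructs the functor of B(3). We assemble the theorems in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We assume the axiom of choice and take $\C$ to be small, enlarging the universe if necessary. We identify $\C$ with its image in the category $\Ch$ of presheaves, and we describe morphisms by their effect on generalized elements. A \emph{square from $i$ to $p$} is a lifting problem with $i$ on the left and $p$ on the right. We write $i\boxslash p$ if every such square has a filler.

\subsection{Tribes and path objects}

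Most of our arguments need only pullbacks of right maps, so we work in the following generality.

\begin{defn}
A \emph{pretribe} is a category $\C$ with a terminal object $1$ and a class $\sR$ of \emph{fibrations} such that:
\begin{enumerate}
\item $\sR$ contains the isomorphisms and the maps to $1$, and is closed under composition;
\item pullbacks of fibrations along arbitrary morphisms exist and are fibrations;
\item every morphism factors as a map in $\sL={}^{\boxslash}\sR$ followed by a fibration.
\end{enumerate}
It is a \emph{tribe} \cite{Joy17} if $\sL$ is stable under pullback along $\sR$. A functor between tribes is \emph{exact} if it preserves $\sL$, $\sR$, the terminal object, and pullbacks of fibrations.
\end{defn}

Thus a weak factorization system on a finitely complete category is a pretribe exactly when all objects are fibrant, and a tribe exactly when it is type-theoretic.

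A \emph{path object} of a fibration $E\to V$ is a factorization
\[ E\xrightarrow{\ r\ }P_VE\xrightarrow{\ \eps=(\eps_0,\eps_1)\ }E\times_VE \]
of the diagonal with $r\in\sL$ and $\eps\in\sR$. We write $PE$ when $V=1$. A pullback $Z\times_EP_VE$ is always formed along $\eps_0$. Exact functors preserve path objects. We use two immediate consequences of the lifting property.
\begin{itemize}
\item A map $f:E\to E'$ of fibrations, over some $V\to V'$, has an \emph{extension} $\tilde f:P_VE\to P_{V'}E'$ with $\tilde fr=rf$ and $\eps_i\tilde f=f\eps_i$. Taking $f=1$ compares any two path objects.
\item In a tribe, a fibration $p:X\to Y$ has a \emph{transport} $\tau:X\times_YPY\to X$ with $p\tau(x,\pi)=\eps_1\pi$ and $\tau(x,rpx)=x$. This is because $X\to X\times_YPY$ is a pullback of $r$ along a fibration.
\end{itemize}

A \emph{relation} in the sense of \cite{Nor19} assigns a factorization $X\to\Psi X\to X\times X$ of the diagonal to each object, with a possibly non-functorial action on morphisms. It generates the factorizations $X\to X\times_Y\Psi Y\to Y$. Both $\Id$-presentations and Moore relation systems are kinds of relation. We need only the following facts about them.

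\begin{thm}[{\cite[\S\S5, 7]{Nor19}}]\label{thm:north}
On a finitely complete category, the $\Id$-presentations are exactly the Moore relation systems. A weak factorization system is generated by such a relation $\Psi$ if and only if it is type-theoretic, and each $\Psi X$ is then a path object of $X$.
\end{thm}

\subsection{Uniformity and strengths}

\begin{defn}
A \emph{pointed family} is a map $q:T\to V$ in $\Ch$ with a section $s$. For $\chi:Z\to V$, let $s_\chi=(1,s\chi):Z\to Z\times_VT$. We say that $(q,s)$ \emph{lifts naturally} against a map $p$ if one can choose a filler for each square from $s_\chi$ to $p$, for all $\Gamma\in\C$ and $\chi:\Gamma\to V$, compatibly with restriction along all morphisms $\Gamma'\to\Gamma$ of $\C$.
\end{defn}

Conditions of this kind are familiar from the uniform fibrations of \cite{GS17}. The following reformulation is standard.

\begin{lem}\label{lem:natural}
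A pointed family $(q,s)$ lifts naturally against $p$ if and only if $s_\chi\boxslash p$ for every presheaf $Z$ and every $\chi:Z\to V$.
\end{lem}
\begin{proof}
The presheaf $Z\times_VT$ is the colimit of the $\Gamma\times_VT$ over the elements $\Gamma\to Z$, so natural fillers glue to a filler over $Z$. Conversely, let $Z(\Gamma)$ be the set of pairs consisting of a map $\chi:\Gamma\to V$ and a square from $s_\chi$ to $p$. A filler for the tautological square over $Z$ restricts to a natural choice of fillers.
\end{proof}

\begin{defn}
A \emph{cone} in a pretribe is a pointed family $(q,s)$ in $\C$ with $q\in\sR$ and $s\in\sL$. The pretribe is \emph{uniform} if every cone lifts naturally against every fibration.
\end{defn}

For instance, $(\eps_0,r)$ is a cone for any path object.

\begin{defn}
In a tribe, fix a path object $P_VE$ for each fibration and $PX$ for each object. A \emph{strength} assigns to each fibration $E\to V$, each $\Gamma\to V$, and each $h:\Gamma\times_VE\to X$ a morphism $h^\sharp:\Gamma\times_VP_VE\to PX$ with
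\[ \eps_ih^\sharp(\gamma,\pi)=h(\gamma,\eps_i\pi),\qquad h^\sharp(\gamma,rx)=rh(\gamma,x), \]
compatibly with restriction along all morphisms $\Gamma'\to\Gamma$. A strength for an $\Id$-presentation $\Psi$ is a strength for the choice in which $PX=\Psi X$ and $P_VE$ comes from the factorization that $\Psi$ generates.
\end{defn}

The name is borrowed from the strong path functors of \cite{BG12}. We impose no compatibility with composition of morphisms or of paths.

\subsection{Strict models}

We present categories with families as natural models \cite{Awo18}. A map in $\Ch$ is \emph{representable} if its pullback to any object of $\C$ has representable domain. Given representable maps $e:E\to V$ and $e':E'\to V'$, let $V_{e,e'}$ be the presheaf of pairs $(\Gamma\to V,\ \Gamma\times_VE\to V')$. It has an evaluation map $\mathrm{ev}:V_{e,e'}\times_VE\to V'$. Let $e\cdot e'$ denote the composite
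\[ \mathrm{ev}^*E'\longrightarrow V_{e,e'}\times_VE\longrightarrow V_{e,e'}. \]

\begin{defn}\label{def:strict}
Let $\C$ have a terminal object, and let $u:\tilde U\to U$ be a representable map in $\Ch$. A \emph{display map} is a morphism of $\C$ that is a pullback of $u$. We call $u$ a \emph{strict model} on $\C$ if:
\begin{enumerate}
\item[(M1)] every morphism $X\to1$ is a display map;
\item[(M2)] $u\cdot u$ is a pullback of $u$;
\item[(M3)] the diagonal of $u$ factors as $\tilde U\xrightarrow{r}I\xrightarrow{\eps}\tilde U\times_U\tilde U$, where $\eps$ is a pullback of $u$ and $(\eps_0,r)$ lifts naturally against $u$.
\end{enumerate}
\end{defn}

Here $U$ and $\tilde U$ are the presheaves of types and terms. Condition (M1) says that every context is isomorphic to a closed type, and in particular supplies a unit type. Condition (M2) supplies $\Sigma$-types with their $\beta$- and $\eta$-rules. Condition (M3) supplies $\Id$-types with based path induction and its judgmental computation rule. Once the witnessing pullbacks and fillers are chosen, all of this structure commutes strictly with substitution.

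\section{Weak factorization systems on presheaves from cones}\label{sec:psh}

Fix a pretribe $(\C,\sR)$. Call a map of $\Ch$ \emph{basic} if it has the form $s_\chi$ for a cone $(q,s)$ and a map $\chi$ out of an arbitrary presheaf. Let $\Rh$ be the class of maps with the right lifting property against all basic maps, and let $\Lh={}^\boxslash\Rh$.

\subsection{The system on presheaves}

\begin{lem}\label{lem:wfs}
The pair $(\Lh,\Rh)$ is a weak factorization system on $\Ch$ in which all objects are fibrant, and $\sL\subseteq\Lh$.
\end{lem}
\begin{proof}
Garner's small object argument \cite[Thm.~4.4]{Gar09} applies to any small diagram of arrows in a locally presentable category. It produces a weak factorization system whose right class is the retract closure of the maps that admit fillers natural in the diagram. Apply it to the diagram $\chi\mapsto s_\chi$, indexed by the disjoint union of the slices $\C/V$ over all cones $(q:T\to V,s)$. By Lemma~\ref{lem:natural}, the right class is $\Rh$.

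Basic maps are split monomorphisms, so all objects are fibrant. Given $\ell:A\to B$ in $\sL$, factor $(1,\ell)$ as $s:A\to T$ in $\sL$ followed by a fibration $(q,p):T\to A\times B$. Then $(q,s)$ is a cone, and $\ell=ps$ with $p\in\sR$. Hence $\ell$ is a retract of the basic map $s$.
\end{proof}

\begin{lem}\label{lem:retract}
The pullback of a basic map along a map in $\Rh$ is a retract of a basic map.
\end{lem}
\begin{proof}
Let $(q:T\to V,s)$ be a cone, and put $P=P_VT$. Lifting $s$ against $\eps$ gives $k:T\to P$ with
\[ \eps_0k=1,\qquad \eps_1k=sq,\qquad ks=rs. \]
Factor $k$ as $k':T\to Q$ in $\sL$ followed by a fibration $g:Q\to P$. Then $(\eps_0g,k')$ is a cone over $T$. Lifting $s$ against $g$ gives $r':T\to Q$ with $gr'=r$ and $r's=k's$.

Now let $\chi:Z\to V$, and let $f:A\to Z\times_VT$ be in $\Rh$. Write $fa=(z_a,t_a)$. The pullback of $s_\chi$ along $f$ is the inclusion $j$ of $A_0=\{a\mid t_a=s\chi z_a\}$. The map $A\to A\times_TP$ given by $a\mapsto(a,rt_a)$ is basic. Lifting it against $f$ gives $\tau:A\times_TP\to A$ with
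\[ f\tau(a,\pi)=(z_a,\eps_1\pi),\qquad \tau(a,rt_a)=a. \]
Then $\rho(a)=\tau(a,kt_a)$ defines a retraction $A\to A_0$ of $j$. Define maps
\[ j',\,i:A\to A\times_TQ,\qquad j'(a)=(a,k't_a),\qquad i(a)=(a,r't_a), \]
and define $\sigma:A\times_TQ\to A$ by $\sigma(a,w)=\tau(a,gw)$. The map $j'$ is basic, and
\[ ij=j'j,\qquad \sigma j'=j\rho,\qquad \sigma i=1,\qquad \rho j=1. \]
These equations exhibit $j$ as a retract of $j'$.
\end{proof}

\begin{thm}\label{thm:psh}
For every pretribe, the weak factorization system $(\Lh,\Rh)$ is type-theoretic.
\end{thm}
\begin{proof}
Let $f:A\to B$ and $p:X\to A$ be in $\Rh$. A square from a basic map $Z\to Z'$ to $\Pi_fp$ transposes to a square from $Z\times_BA\to Z'\times_BA$ to $p$. This has a filler by Lemma~\ref{lem:retract}, so $\Pi_fp\in\Rh$.

Now let $\ell\in\Lh$ have codomain $B$. To show that $f^*\ell\in\Lh$, it suffices to fill the squares from $f^*\ell$ to maps $p\in\Rh$ whose bottom side is $1_A$. These transpose to squares from $\ell$ to $\Pi_fp$, which have fillers.
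\end{proof}

\begin{cor}\label{cor:restrict}
A uniform pretribe is a tribe, and it satisfies $\sR\subseteq\Rh$ and $\sL=\Lh\cap\C$. If $(\sL,\sR)$ is a weak factorization system, then also $\sR=\Rh\cap\C$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:natural}, uniformity says that $\sR\subseteq\Rh$. This gives $\Lh\cap\C\subseteq\sL$, and Lemma~\ref{lem:wfs} gives the reverse inclusion. Stability of $\sL$ under pullback along $\sR$ now follows from Theorem~\ref{thm:psh}. Finally, $\Rh\cap\C\subseteq\sL^\boxslash$.
\end{proof}

\subsection{Criteria for uniformity}

The first criterion is the mechanism behind the local universes theorem of \cite{LW15}.

\begin{prop}\label{prop:lccc}
Let a pretribe $\C$ be a full subcategory of a locally cartesian closed category $\E$, with the inclusion preserving pullbacks of fibrations. Suppose that $s_\chi\boxslash\sR$ for every cone $(q:T\to V,s)$ of $\C$ and every $\chi:Z\to V$ in $\E$. Then $\C$ is uniform.
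\end{prop}
\begin{proof}
Let $p:X\to Y$ be a fibration. Consider the functor that sends $Z\in\E$ to the set of pairs consisting of a map $\chi:Z\to V$ and a square from $s_\chi$ to $p$. It is represented by the pullback of $p$ along the map $\Pi_q(T\times Y)\to Y$ that evaluates at $s$. The universal square has a filler by hypothesis, and its restrictions are natural.
\end{proof}

\begin{prop}\label{prop:strength}
For any choice of path objects, a tribe has a strength if and only if it is uniform.
\end{prop}
\begin{proof}
Suppose that the tribe is uniform. The map $\Gamma\times_VE\to\Gamma\times_VP_VE$ is the base change of the section of the cone $(\eps_0,r)$ along $\Gamma\times_VE\to E$. The equations required of $h^\sharp$ say that it fills a square from this map to $PX\to X\times X$. The natural fillers therefore form a strength.

Conversely, suppose given a strength, a cone $(q:T\to V,s)$, and a fibration $p:X\to Y$. Choose a transport $\tau$ for $p$. Choose $k:T\to P_VT$ with $\eps_0k=sq$, $\eps_1k=1$, and $ks=rs$. For a square from $s_\chi$ to $p$ with top $f:\Gamma\to X$ and bottom $h:\Gamma\times_VT\to Y$, put
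\[ J(\gamma,t)=\tau\bigl(f\gamma,\ h^\sharp(\gamma,kt)\bigr). \]
The path $h^\sharp(\gamma,kt)$ runs from $h(\gamma,s\chi\gamma)=pf\gamma$ to $h(\gamma,t)$, and it equals $rpf\gamma$ when $t=s\chi\gamma$. So $J$ is defined and is a filler. It is natural in $\Gamma$ because $h^\sharp$ is.
\end{proof}

\begin{exmp}
Every pretribe on an additive category is uniform. Indeed, a cone splits as $T=V\oplus K$ with $K=\ker q$, and $0\to K$ is in $\sL$ because it is a retract of $s$. A square from $s_\chi:\Gamma\to\Gamma\oplus K$ to $p:X\to Y$ amounts to maps $f:\Gamma\to X$ and $h:K\to Y$, and restriction does not change $h$. Choosing one lift $h'$ of each $h$ gives natural fillers $(f,h')$. This applies to the modules over a nonzero ring with the surjections as fibrations, where the exponentials required in \cite{LW15} do not exist.
\end{exmp}

\section{Strict models from uniform weak factorization systems}\label{sec:strict}

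We first check that uniformity is necessary.

\begin{prop}\label{prop:necessary}
The display maps of a strict model on $\C$ make $\C$ a uniform tribe.
\end{prop}
\begin{proof}
Display maps are stable under pullback. By (M1) they include the maps to $1$ and hence the isomorphisms, and by (M2) they are closed under composition. Pulling back the factorization in (M3) gives a factorization $E\to P_VE\to E\times_VE$ for each display map $E\to V$. Here $\eps$ is a display map. By Lemma~\ref{lem:natural}, every $r_\chi$ lifts against $u$, and so against all display maps. In particular, any $X\to Y$ factors as a map $X\to X\times_YPY$ in $\sL$ followed by the display map $X\times_YPY\to X\times Y\to Y$. So $\C$ is a pretribe.

Given a cone $(q:T\to V,s)$, choose $k:T\to P_VT$ with $\eps_0k=sq$, $\eps_1k=1$, and $ks=rs$. The maps
\[ T\xrightarrow{\ (q,k)\ }V\times_TP_VT\xrightarrow{\ \eps_1\ }T \]
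lie over $V$, preserve the sections, and compose to the identity. Hence each $s_\chi$ is a retract of $r_{s\chi}$, and $\C$ is uniform. It is a tribe by Corollary~\ref{cor:restrict}.
\end{proof}

From now on, we regard a strict model as a tribe in this way.

For the converse, fix a uniform tribe. We adapt the local universes of \cite{LW15} by allowing the base of a universe to be a presheaf. The path objects supplied by $(\Lh,\Rh)$ need not be representable maps, so we construct others. Let $\sS$ be the class of finite composites of pullbacks in $\Ch$ of fibrations of $\C$. It is closed under pullback and composition, and it is contained in $\Rh$. The pullback of a map in $\sS$ to an object of $\C$ is a fibration of $\C$.

The next proof uses the usual description of paths in a $\Sigma$-type; compare \cite{GG08}.

\begin{lem}\label{lem:paths}
The diagonal of any $e:E\to V$ in $\sS$ factors as $E\xrightarrow{r}P\xrightarrow{\eps}E\times_VE$, where $\eps\in\sS$ and $r_\chi\in\Lh$ for every $\chi:Z\to E$ in $\Ch$.
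\end{lem}
\begin{proof}
If $e$ is a pullback of a fibration, pull back a path object of that fibration. Each $r_\chi$ is then basic.

It remains to treat a composite $E\xrightarrow{f}W\to V$, given such factorizations $P'$ for $W\to V$ and $P''$ for $f$. Lifting $r_f$ against $f$ gives $\tau:E\times_WP'\to E$ with $f\tau(x,\pi)=\eps_1\pi$ and $\tau(x,rfx)=x$. Put
\begin{gather*}
P=\{(x,\pi,\theta)\in E\times P'\times P''\mid \eps_0\pi=fx,\ \eps_0\theta=\tau(x,\pi)\},\\
r(x)=(x,rfx,rx),\qquad \eps(x,\pi,\theta)=(x,\eps_1\theta).
\end{gather*}
The map $\eps$ is the composite
\[ P\longrightarrow\{(x,\pi,x')\mid\eps\pi=(fx,fx')\}\longrightarrow E\times_VE. \]
These two maps are pullbacks of $P''\to E\times_WE$ and $P'\to W\times_VW$, so $\eps\in\sS$. The map $r_\chi$ is the composite $Z\to Z\times_WP'\to(Z\times_WP')\times_EP''$, whose factors are in $\Lh$ by hypothesis.
\end{proof}

\begin{thm}\label{thm:sufficient}
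The fibrations of a uniform tribe $\C$ are the display maps of a strict model on $\C$.
\end{thm}
\begin{proof}
For $e\in\sS$, write $\eps_e:P_e\to E\times_VE$ for a map chosen as in Lemma~\ref{lem:paths}. Starting from $\sR$ and iterating countably often, we obtain a set $\mathsf U$ with $\sR\subseteq\mathsf U\subseteq\sS$ that is closed under $e\mapsto\eps_e$ and $(e,e')\mapsto e\cdot e'$. Let $u=\coprod_{e\in\mathsf U}e$.

A map from a representable presheaf to a coproduct factors through exactly one summand. It follows that $u$ is representable and that its display maps are exactly the fibrations. This gives (M1). Since each $\Gamma\times_U\tilde U$ is representable, it also follows that $u\cdot u=\coprod_{e,e'}e\cdot e'$. Any coproduct of members of $\mathsf U$ is a pullback of $u$, which gives (M2).

Let $I=\coprod_eP_e$. The map $I\to\tilde U\times_U\tilde U$ is $\coprod_e\eps_e$, so it is a pullback of $u$. Consider $\chi:\Gamma\to\tilde U$ and a square from $r_\chi$ to $u$. The map $\chi$ selects one summand $e$. Since $\Gamma\times_{\tilde U}I$ is representable, the square lands in one summand $e'$. Restriction along $\Gamma'\to\Gamma$ changes neither $e$ nor $e'$. By Lemmas~\ref{lem:paths} and~\ref{lem:natural}, the pointed family $(\eps_0,r)$ of $P_e$ lifts naturally against $e'\in\Rh$. Choosing natural fillers for each pair $(e,e')$ gives (M3).
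\end{proof}

\section{Type-theoretic weak factorization systems without strict models}\label{sec:counter}

\subsection{An obstruction from symmetry}

Let $G=\{1,g\}$ be the group of order two. Consider $G$-sets $X$ equipped with a $G$-invariant equivalence relation $\sim$ on $X$ and an equivalence relation $\approx$ on the fixed points $X^G$ that is contained in $\sim$. Morphisms are the equivariant maps that preserve both relations. These structures are the models of a universal Horn theory, so their category is locally finitely presentable and its limits are computed as in sets.

Let $\sL$ consist of the injective morphisms that are bijective on $\sim$-classes and on $\approx$-classes. Let $\sR$ consist of the morphisms that map each $\sim$-class onto a $\sim$-class and each $\approx$-class onto an $\approx$-class.

\begin{prop}\label{prop:gsets}
The pair $(\sL,\sR)$ is a functorial, type-theoretic weak factorization system that is not uniform.
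\end{prop}
\begin{proof}
Both classes are closed under retracts. Consider a square with top $f$ and bottom $h$, from $A\subseteq B$ in $\sL$ to $p\in\sR$. Pick a representative $b$ of each orbit in $B\setminus A$. If $b$ is fixed, pick $a\approx b$ in $A$ and send $b$ to some $x\approx fa$ over $hb$. Otherwise do the same with $\sim$. Extend equivariantly, and use $f$ on $A$. The resulting map preserves both relations because $A\to B$ is injective on classes, so it is a filler.

A morphism $f:X\to Y$ factors functorially through
\[ X\ \sqcup\ \{(x,y,k)\in X\times Y\times G\mid fx\sim y\}\ \sqcup\ \{(x,y)\in X^G\times Y^G\mid fx\approx y\}, \]
with the diagonal action and with both relations pulled back along the projection to $X$. The inclusion of $X$ is in $\sL$, and the map to $Y$ is in $\sR$. All objects are fibrant. If $A\subseteq B$ is in $\sL$ and $p:X\to B$ is in $\sR$, then $p^{-1}A$ carries the relations induced from $X$ and meets every class. So the system is type-theoretic.

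Let $T=\{0,1\}$ have the trivial action and $0\approx1$. Then $T\to1$, with the section $0$, is a cone. Let $Y=\{0,1\}$ have the trivial action, with $0\sim1$ and $0\not\approx1$. Let $X=\{0\}\sqcup G$ and $\Gamma=G$ each have one $\sim$-class. The map $p:X\to Y$ with $p(0)=0$ and $p(G)=\{1\}$ is in $\sR$.

Since $\Gamma\times T$ has no fixed points, $(\gamma,t)\mapsto t$ is a morphism $\Gamma\times T\to Y$. With the constant map $0:\Gamma\to X$, it forms a square from $\Gamma\to\Gamma\times T$ to $p$. This square is unchanged by restriction along $g:\Gamma\to\Gamma$. A natural filler $J$ would therefore satisfy $J(\gamma,1)=J(g\gamma,1)=gJ(\gamma,1)$. But $X$ has no fixed point over $1$.
\end{proof}

\subsection{A category of Lipschitz maps}

The obstruction above concerns strict models on the given category. We now construct a category that obstructs exact functors from all strict models.

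Let $M=\{0,1\}\times\mathbb N$, with the element $0=(0,0)$ and the operation
\[ (m,v)*(m',v')=\bigl(\max(m,m'),\ 2^{mm'}(v+v')\bigr). \]
The element $0$ is a two-sided unit. Let $d((m,v),(m',v'))$ be $|v-v'|$ if $m=m'$ and $\infty$ otherwise. Give $M^k$ the sum metric, and put $\|a\|=d(0,a)$. Then
\[ \|a*b\|=\|a\|+\|b\|,\qquad d(a*b,a'*b')\le2d(a,a')+2d(b,b'). \]
A \emph{term} is an expression built from variables, $0$, and $*$. The two formulas show that:
\begin{itemize}
\item[(T1)] a term vanishes at a point if and only if every variable occurring in it vanishes there;
\item[(T2)] every term defines a Lipschitz function.
\end{itemize}
For $n\ge1$, write $na$ for $a*(a*\cdots)$ with $n$ factors, so that $\|na\|=n\|a\|$.

Let $\K$ be the category whose objects are the subsets of the $M^k$, for $k\ge0$, and whose morphisms are the functions whose coordinates can be given by terms. It has finite limits, computed as in sets. For $f:X\to Y$, put
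\[ N_f=\{(x,y,a)\in X\times Y\times M\mid d(fx,y)\le\|a\|\},\qquad \Psi X=N_{1_X}. \]
We call $a$ the \emph{label} of $(x,y,a)$. Let $\sR$ consist of the maps $p:X\to Y$ for which there is a morphism $\tau:N_p\to X$ with
\[ p\tau(x,y,a)=y,\qquad\tau(x,px,0)=x. \]
Let $\sL$ consist of the maps $i:A\to B$ for which there are morphisms $\rho:B\to A$ and $\phi:B\to M$ with
\[ \rho i=1,\qquad\phi i=0,\qquad d(i\rho b,b)\le\|\phi b\|. \]

\begin{prop}\label{prop:K}
The pair $(\sL,\sR)$ is a type-theoretic weak factorization system on $\K$, and $\Psi X$ is a path object of $X$ with $r(x)=(x,x,0)$.
\end{prop}
\begin{proof}
In each step, $n\ge1$ denotes a Lipschitz constant for the morphisms involved.

A square from $i\in\sL$ to $p\in\sR$, with top $f$ and bottom $h$, has the filler $b\mapsto\tau(f\rho b,hb,n\phi b)$.

Any $f:X\to Y$ factors through $N_f$ by $x\mapsto(x,fx,0)$ and $(x,y,a)\mapsto y$. The first map is in $\sL$, with $\rho(x,y,a)=x$ and $\phi(x,y,a)=2a$. The second is in $\sR$, with $\tau((x,y,a),z,b)=(x,z,a*b)$.

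Suppose that a map is a retract of another by squares $(j,k)$ and $(j',k')$, where $j'j=1$ on domains and $k'k=1$ on codomains. If $\tau$ puts the larger map in $\sR$, then $(x,y,a)\mapsto j'\tau(jx,ky,na)$ does so for the retract. If $(\rho,\phi)$ puts the larger map in $\sL$, then $(j'\rho k,n\phi k)$ does so for the retract. Thus $(\sL,\sR)$ is a weak factorization system.

The first projection shows that every $X\to1$ is in $\sR$. Let $i:A\to B$ be in $\sL$ and $p:X\to B$ in $\sR$. The map $A\times_BX\to X$ has the retraction $x\mapsto(\rho px,\ \tau(x,i\rho px,\phi px))$. Since $x=\tau(x,px,0)$, we have
\[ d\bigl(\tau(x,i\rho px,\phi px),\,x\bigr)\le n\bigl(d(i\rho px,px)+\|\phi px\|\bigr)\le\|2n\phi px\|. \]
As $2n\phi p$ vanishes on $A\times_BX$, this map is in $\sL$. So the system is type-theoretic.

Finally, $r$ is the left factor of $1_X$. The map $\Psi X\to X\times X$ is in $\sR$, with $\tau((x,y,a),(x',y'),b)=(x',y',a*b)$.
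\end{proof}

\subsection{An obstruction from growth}

In $\K$, any way of composing $n$ paths in a nontrivial object has Lipschitz constant at least $n$ in one of its arguments. We show that a strength would bound these constants independently of $n$.

\begin{thm}\label{thm:collapse}
Let $\D$ be a uniform tribe and $F:\D\to\K$ an exact functor. Then $FZ$ has at most one element for every $Z\in\D$.
\end{thm}
\begin{proof}
Suppose that $Y=FZ$ has two distinct elements. Put $\omega=(1,0)$, $\omega'=(1,1)$, and $e=(0,1)$. Then $\|\omega\|=\infty$ and $(\omega,\omega',e)\in\Psi M$.

\emph{Step 1: composites in $\D$.} Let $Q=PZ$, and let $Q_n$ be the object of strings of $n$ composable paths. The map $Q\to Q_2$ given by $b\mapsto(b,r\eps_1b)$ is a pullback of $r$ along a fibration. Lifting it against $\eps$ gives $\mu:Q_2\to Q$ with $\eps\mu(b,b')=(\eps_0b,\eps_1b')$ and $\mu(b,r\eps_1b)=b$. Define $c_n:Q_n\to Q$ by
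\[ c_1(b)=\mu(r\eps_0b,b),\qquad c_n(b_1,\dots,b_n)=\mu(c_{n-1}(b_1,\dots,b_{n-1}),b_n). \]
A string of constant paths has constant composite. If all $b_j$ with $j\ne i$ are constant, then $c_n(b_1,\dots,b_n)=c_1(b_i)$.

Let $\Omega\to Z$ be the fibration of loops, that is, the pullback of $Q\to Z\times Z$ along the diagonal. Let $\Gamma_n$ be its $(n-1)$-fold fiber power over $Z$, and let $o:Z\to\Gamma_n$ be the section given by constant loops. For $1\le i\le n$, let $h_{n,i}:\Gamma_n\times_Z\Omega\to Q$ insert the last loop in position $i$ and apply $c_n$. Its restriction along $o$ is $h_{1,1}$. By Proposition~\ref{prop:strength}, $\D$ has a strength. We obtain maps
\[ h_{n,i}^\sharp:\Gamma_n\times_ZP_Z\Omega\to PQ \]
whose restrictions along $o$ all equal $h_{1,1}^\sharp$.

\emph{Step 2: the composites expand.} Both $FQ$ and $\Psi Y$ are path objects of $Y$. Choose comparison maps $\alpha:\Psi Y\to FQ$ and $FQ\to\Psi Y$, and let $\lambda:FQ\to M$ be the label of the second. Then $\lambda\circ Fc_n\circ\alpha^n$ is given by a term $t_n$ on the object of strings
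\[ \{(y_0,\dots,y_n;a_1,\dots,a_n)\in Y^{n+1}\times M^n\mid d(y_{j-1},y_j)\le\|a_j\|\text{ for all }j\}. \]
This term vanishes at $(y,\dots,y;0,\dots,0)$ for all $y\in Y$. By (T1), any coordinate of a $y_j$ that occurs in it vanishes identically on $Y$, and can be replaced by $0$. So we may take $t_n$ to be a term in $a_1,\dots,a_n$ alone.

Every $a_i$ occurs in $t_n$. To see this, take $y\ne y'$ in $Y$, and consider the string whose $i$-th path is $(y,y',\omega)$ and whose other paths are constant. Its composite joins $y$ to $y'$, so it has nonzero label.

After the occurrences of $0$ are removed by the unit laws, $t_n$ is a binary tree with at least $n$ leaves. Some leaf has depth $\delta$ with $2^\delta\ge n$. Let $a_i$ be its variable. On arguments $a_j=(1,v_j)$, the value of $t_n$ is $(1,w)$, where $w$ is the sum over all leaves of $2^{\mathrm{depth}}$ times the corresponding $v_j$. Therefore
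\begin{equation}\label{eq:growth}
d\bigl(t_n(\omega,\dots,\omega),\ t_n(\omega,\dots,\omega',\dots,\omega)\bigr)\ge n,
\end{equation}
where $\omega'$ stands in position $i$.

\emph{Step 3: the expansion is bounded.} The map $\alpha$ restricts on loops to a map $\alpha_0:Y\times M\to F\Omega$ over $Y$, which sends $(y,0)$ to the constant loop. Since $Y\times\Psi M$ is a path object of $Y\times M\to Y$, we can choose extensions
\[ \tilde\alpha_0:Y\times\Psi M\to F(P_Z\Omega),\qquad\tilde\lambda:F(PQ)\to\Psi M. \]
Consider
\[ \tilde\lambda\circ Fh^\sharp_{n,i}\circ(\alpha_0^{\,n-1}\times_Y\tilde\alpha_0):\ Y\times M^{n-1}\times\Psi M\longrightarrow\Psi M. \]
The endpoints of its value at $(y,\vec a,(b,b',c))$ are the values of $t_n$ on $\vec a$ with $b$, respectively $b'$, inserted in position $i$. Its label is given by a term $\kappa_{n,i}(y,\vec a,b,b',c)$. Preservation of constant paths and the conclusion of Step 1 give
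\[ \kappa_{n,i}(y,\vec a,b,b,0)=0,\qquad\kappa_{n,i}(y,\vec 0,b,b',c)=\kappa_{1,1}(y,b,b',c). \]
Fix $y\in Y$, and apply (T1) to the first equation with $b$ and all entries of $\vec a$ equal to $\omega$. It shows that $\kappa_{n,i}$ contains only $c$ and coordinates that vanish at $y$. In particular, it contains no entry of $\vec a$. For the index $i$ in \eqref{eq:growth}, we conclude that
\[ n\le\|\kappa_{n,i}(y,\vec\omega,\omega,\omega',e)\|=\|\kappa_{n,i}(y,\vec0,\omega,\omega',e)\|=\|\kappa_{1,1}(y,\omega,\omega',e)\|. \]
The right-hand side is the number of occurrences of $c$ in $\kappa_{1,1}$. It is finite and independent of $n$, a contradiction.
\end{proof}

\begin{cor}\label{cor:nocover}
The object $X=\{(0,1),(0,2)\}\subseteq M$ of $\K$ is not homotopy equivalent to a value of any exact functor from a strict model.
\end{cor}
\begin{proof}
Otherwise, by Proposition~\ref{prop:necessary} and Theorem~\ref{thm:collapse}, there would be morphisms $X\to S\to X$ where $S$ has at most one element. Their composite would be constant. A term in one variable sends $(0,v)$ to $(0,kv)$ for some $k\ge0$. It is constant on $X$ only if $k=0$, and then it does not take values in $X$.
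\end{proof}

\begin{rem}
This excludes trivial fibrations as in \cite{Boc22} from a strict model to $\K$. Indeed, suppose that $F$ preserves the terminal object, fibrations, and their pullbacks, and that it is surjective on types up to isomorphism and on terms. Then $F$ is essentially surjective. It also preserves $\sL$. For $i:A\to B$ in $\sL$, a lifting problem for $Fi$ amounts to a fibration over $FB$ and a section of its pullback to $FA$, and both lift along $F$.
\end{rem}

\section{Strict models from arbitrary tribes}\label{sec:rigid}

Fix a tribe $\C$. We map it into injectively fibrant simplicial presheaves, the kind of target used in \cite{KS19} and \cite{Che26}. To obtain an exact functor, we take a fibrant replacement of the Yoneda embedding among the functors that preserve pullbacks of fibrations. The argument is in the spirit of Badzioch's rigidification of homotopy algebras \cite{Bad02}. We write $\Spc$ for the $\infty$-category of spaces, and we use the following results.

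\begin{itemize}
\item[(H1)] With the homotopy equivalences defined by path objects as weak equivalences, $\C$ is a category of fibrant objects. The maps in $\sL$ are homotopy equivalences, and $\Ho\C$ is the quotient of $\C$ by homotopy \cite[\S2]{KS19}.
\item[(H2)] The $\infty$-categorical localization $\gamma:\C\to\C_\infty$ has finite limits, and $\gamma$ preserves the terminal object and pullbacks of fibrations \cite[Prop.~7.5.6]{Cis19}.
\item[(H3)] The category $\E$ of simplicial presheaves on $\C$ has a cofibrantly generated model structure with the monomorphisms as cofibrations and with objectwise weak equivalences. Its fibrations are objectwise Kan fibrations, and it presents $\Fun(\C^\op,\Spc)$ \cite[\S A.2.8, Prop.~4.2.4.4]{Lur09}.
\end{itemize}

\subsection{The functor}

Let $\Mod$ be the category of functors $\C\to\mathrm{Set}$ that preserve the terminal object and pullbacks of fibrations. It is locally finitely presentable, and its filtered colimits are pointwise. Put $h^X=\C(X,-)$. By the Yoneda lemma, $h^1$ is initial in $\Mod$, and $X\mapsto h^X$ sends pullbacks of fibrations to pushouts in $\Mod$.

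\begin{con}\label{con:F}
Identify the functors $\C\to\E$ that preserve the terminal object and pullbacks of fibrations with the functors $(\C\times\Delta)^\op\to\Mod$. They form a locally presentable category, which contains the simplicially constant Yoneda embedding $\mathbf y$. For $K\in\E$, let $K\cdot h^X$ be the object given by the copowers $K(\Gamma)_n\cdot h^X$. Maps $K\cdot h^X\to F$ correspond to maps $K\to FX$.

For a monomorphism $i:K\to K'$ in $\E$ and a fibration $p:X\to Y$ in $\C$, consider
\[ i\mathbin\square p:\ (K\cdot h^X)\sqcup_{K\cdot h^Y}(K'\cdot h^Y)\longrightarrow K'\cdot h^X. \]
An object $F$ is injective with respect to this map exactly when $i\boxslash Fp$. Take the set of maps $i\mathbin\square p$ in which either $i$ is a generating trivial cofibration, or $i$ is a generating cofibration and $p$ is a homotopy equivalence. The small object argument gives a transfinite composite $\mathbf y\to F$ of pushouts of these maps such that $F$ is injective with respect to all of them.
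\end{con}

By construction, $F:\C\to\E$ preserves the terminal object, fibrations, their pullbacks, and trivial fibrations. By Ken Brown's lemma, it preserves weak equivalences. The maps in $\sL$ are split monomorphisms and homotopy equivalences, so $F$ sends them to trivial cofibrations.

\subsection{Its homotopy type}

Let $\HH\subseteq\Fun(\C,\Spc)$ consist of the functors that invert homotopy equivalences and preserve the terminal object and pullbacks of fibrations. These are the local objects for a set of maps, so there is a reflection $\Lambda:\Fun(\C,\Spc)\to\HH$ \cite[Prop.~5.5.4.15]{Lur09}. We apply $\Lambda$ to objects of $\Mod$ by regarding sets as spaces. The resulting functor preserves filtered colimits.

For $H\in\HH$, we have $\Map(\Lambda h^X,H)\simeq HX$. So $X\mapsto\Lambda h^X$ sends $1$ to an initial object, pullbacks of fibrations to pushouts, and homotopy equivalences to equivalences.

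Call an object of $\Mod$ \emph{flat} if it is a filtered colimit of objects $h^X$. Flat objects are closed under filtered colimits. Call a map in $\Mod$ \emph{cellular} if it is a transfinite composite of pushouts of maps $h^Y\to h^X$ induced by fibrations $X\to Y$.

\begin{lem}\label{lem:flat}
Let $A\to A'$ be cellular, and let $A\to N$ be any map in $\Mod$, where $A$ and $N$ are flat. Then $A'$ and $N\sqcup_AA'$ are flat, and $\Lambda$ preserves this pushout.
\end{lem}
\begin{proof}
First let $A\to A'$ be $h^Y\to h^X$. Write $N$ as a filtered colimit of objects $h^W$ under $h^Y$. The pushout square is then a filtered colimit of the pushout squares with corners $h^Y$, $h^X$, $h^W$, and $h^{W\times_YX}$. Each of these is preserved by $\Lambda$, and the claims follow.

If $A\to A'$ is a pushout of $h^Y\to h^X$, apply the first case to $h^Y\to A$ and to $h^Y\to N$, and use the pasting law for pushouts. The general case follows by transfinite induction, since limit stages are filtered colimits.
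\end{proof}

Taking $Y=1$, we see that coproducts of objects $h^X$ are flat and are preserved by $\Lambda$.

\begin{prop}\label{prop:yoneda}
There is an equivalence $(FX)(\Gamma)\simeq\Map(\gamma\Gamma,\gamma X)$, natural in both variables and compatible with the maps from $\C(\Gamma,X)$. Each functor $(F-)(\Gamma)_n$ is flat, and the map to it from $h^\Gamma$ is cellular.
\end{prop}
\begin{proof}
Fix $\Gamma$, and evaluate Construction~\ref{con:F} at $\Gamma$. We obtain simplicial objects $N$ of $\Mod$, which we also regard as functors $\C\to\Spc$. A simplicial set is the homotopy colimit of its sets of simplices, so $\Lambda N$ is the colimit of the $\Lambda N_n$ over $\Delta^\op$. In particular, $\Lambda(K(\Gamma)\cdot h^X)$ is the tensor $K(\Gamma)\otimes\Lambda h^X$ in $\HH$.

In each degree, $K\cdot h^Y\to K'\cdot h^Y$ adds summands $h^Y$, so it is cellular. By Lemma~\ref{lem:flat}, the domain of $i\mathbin\square p$ is degreewise flat, and $\Lambda(i\mathbin\square p)$ is the pushout product of $K(\Gamma)\to K'(\Gamma)$ with $\Lambda h^Y\to\Lambda h^X$. For the maps used in the construction, one of these two factors is an equivalence. Hence $\Lambda(i\mathbin\square p)$ is an equivalence.

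In each degree, $i\mathbin\square p$ is a coproduct of an identity and copies of $h^Y\to h^X$, so it too is cellular. By Lemma~\ref{lem:flat} and induction, every stage of the construction is degreewise flat, and $\Lambda$ preserves each attaching pushout. This proves the last sentence of the statement. It also shows that $\Lambda$ inverts $h^\Gamma\to(F-)(\Gamma)$.

The functor $(F-)(\Gamma)$ lies in $\HH$, because pullbacks of Kan fibrations are homotopy pullbacks. So it is the reflection of $h^\Gamma$. The functor $\Map(\gamma\Gamma,\gamma-)$ is also the reflection of $h^\Gamma$: it lies in $\HH$ by (H2), every $H\in\HH$ factors through $\gamma$, and the Yoneda lemma applies in $\C_\infty$. Both maps out of $h^\Gamma$ are natural in $\Gamma$. Thus both are reflections of the hom functor of $\C$ into $\Fun(\C^\op,\HH)$, and they are equivalent.
\end{proof}

\begin{lem}\label{lem:faithful}
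The functor $F$ is faithful.
\end{lem}
\begin{proof}
For a cellular map $h^\Gamma\to N$, let $\iota\in N(\Gamma)$ be the image of $1_\Gamma$. We claim:
\begin{itemize}
\item[($*$)] if $w:Z\to\Gamma$ and $z\in N(Z)$ satisfy $wz=\iota$, then there is $v:Z'\to Z$ such that $wv$ is a fibration and $z$ lifts to $N(Z')$.
\end{itemize}
For $N=h^\Gamma$, take $v=z$. The property passes to colimits of chains. Suppose that it holds for $N$, and let $N'$ be the pushout of $h^Y\to h^X$ along a map $h^Y\to N$. Write $N$ as a filtered colimit of objects $h^W$ under $h^{\Gamma\times Y}$, so that $N'$ is the colimit of the $h^{W\times_YX}$. For a suitable $W$, an element $z\in N'(Z)$ over $\iota$ is represented by a map $W\times_YX\to Z$ over $\Gamma$. Applying ($*$) to the canonical element of $N(W)$ gives $W'\to W$ such that $W'\to\Gamma$ is a fibration and this element lifts to $N(W')$. The composite $W'\times_YX\to W\times_YX\to Z$ is then as required, because $N'$ preserves these pullbacks. This proves ($*$).

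Now let $f,g:\Gamma\to X$ satisfy $Ff=Fg$, and take $N=(F-)(\Gamma)_0$. Then $f\iota=g\iota$. By flatness, there are $w:Z\to\Gamma$ and $z\in N(Z)$ with $fw=gw$ and $wz=\iota$. By ($*$), we may assume that $w$ is a fibration. By Proposition~\ref{prop:yoneda}, the class of $z$ in $\pi_0(FZ)(\Gamma)$ is a section of $w$ in $\Ho\C$. So there are a map $\sigma:\Gamma\to Z$ and a homotopy from $w\sigma$ to $1_\Gamma$. Transporting $\sigma$ along this homotopy gives a section of $w$ in $\C$. Hence $f=g$.
\end{proof}

\begin{thm}\label{thm:embed}
For every tribe $\C$, there are a strict model $\D$ and a faithful exact functor $\C\to\D$ that induces an equivalence $\Ho\C\simeq\Ho\D$. This functor preserves all finite limits that exist in $\C$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:yoneda}, the functor $\C_\infty\to\Fun(\C^\op,\Spc)$ induced by $F$ is the Yoneda embedding of $\C_\infty$ followed by restriction along $\gamma$. So it is fully faithful and preserves finite limits. The fibrant objects of $\E$ that are weakly equivalent to some $FX$ are therefore closed under pullbacks of fibrations. They are also closed under factoring a map as a trivial cofibration followed by a fibration.

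Let $\D$ be a small full subcategory of these objects that contains every $FX$ and is closed under a choice of such pullbacks and factorizations. With the fibrations of $\E$, it is a pretribe. By the retract argument, its left maps are the trivial cofibrations.

If $(q,s)$ is a cone of $\D$, then $q$ is a trivial fibration. Every base change $s_\chi$ in $\E$ is a section of a trivial fibration, and hence a trivial cofibration. Since $\E$ is locally cartesian closed, $\D$ is uniform by Proposition~\ref{prop:lccc}. It carries a strict model by Corollary~\ref{cor:restrict} and Theorem~\ref{thm:sufficient}.

We have seen that $F:\C\to\D$ is exact and faithful. It preserves finite limits because each $(F-)(\Gamma)_n$ is flat. The objects of $\D$ are fibrant and cofibrant, so $\Ho\D$ is a full subcategory of $\Ho\E$. Thus $\Ho\C\to\Ho\D$ is fully faithful, and it is essentially surjective by the choice of $\D$.
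\end{proof}

\section{The main results}\label{sec:main}

The comparison between uniformity, strengths, and strict models holds without finite completeness.

\begin{thm}\label{thm:tribes}
For a pretribe $(\C,\sR)$, these conditions are equivalent:
\begin{enumerate}
\item it is uniform;
\item it is a tribe with a strength;
\item $\sR$ is the class of display maps of a strict model on $\C$.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary~\ref{cor:restrict} and Proposition~\ref{prop:strength} show that (1) and (2) are equivalent. They imply (3) by Theorem~\ref{thm:sufficient}, and (3) implies (1) by Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Conditions (1) and (3) are equivalent by Theorem~\ref{thm:north}. By the same theorem and Proposition~\ref{prop:strength}, they say that the system is type-theoretic and uniform. By Corollary~\ref{cor:restrict}, this is (2).

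Condition (4) makes all objects fibrant, so it is equivalent to (2) by Theorem~\ref{thm:tribes}.

If (2) holds, then the Yoneda embedding witnesses (5), by Theorem~\ref{thm:psh} and Corollary~\ref{cor:restrict}.

Suppose that (5) holds. All objects of $\C$ are then fibrant, and a cone of $\C$ is a cone of the ambient category. In a tribe, base change along any morphism preserves left maps between fibrations; this is a lemma of Joyal, proved in \cite[\S2]{KS19}. So every $s_\chi$ is a left map of the ambient system, and Proposition~\ref{prop:lccc} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Proposition~\ref{prop:gsets}. Part (2) follows from Propositions~\ref{prop:K} and~\ref{prop:necessary}, Theorem~\ref{thm:collapse}, and Corollary~\ref{cor:nocover}. Part (3) is Theorem~\ref{thm:embed}.
\end{proof}

\begin{rem}
The functor in Theorem B(3) can be chosen to be full exactly when $\C$ is uniform. If $\C$ is uniform, the identity will do. Conversely, natural fillers restrict along a fully faithful exact functor.
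\end{rem}

\end{document}
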